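# Existence and Classification of Optimal Graphs for the Analytic Systole

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We minimize the first Dirichlet eigenvalue over the subsurfaces of a compact Riemannian surface that are isotopic to a given subsurface $T$. Ballmann, Matthiesen and Mondal expected the infimum to be realized by the complement of a graph, with the topology of $T$, and asked what the optimal graphs are. We show that an optimal graph always exists, and that its edges are smooth and meet at equal angles. Its complement has the expected topology for the disc and for the analytic systole, but for only finitely many isotopy classes in all. In particular, the infimum takes finitely many values as $T$ varies. Up to isotopy, the graphs that are optimal for some metric are exactly those with connected complement and no free ends.

## 1. INTRODUCTION

Let $S$ be a compact connected surface with a smooth Riemannian metric. It may be non-orientable and may have a smooth boundary. For an open subset $U$ of the interior of $S$, let
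$$\lambda_0(U)=\inf_{0\ne f\in C_c^\infty(U)}\frac{\int|\nabla f|^2}{\int f^2}.$$

A *subsurface* is a compact connected surface $T$ in the interior of $S$, with smooth nonempty boundary. A *copy* of $T$ is its image under a diffeomorphism of $S$ isotopic to the identity. We set
$$\Lambda_T=\inf\{\lambda_0(\operatorname{int}F):F\text{ is a copy of }T\},\tag{1}$$
and write $\Lambda_D$ when $T$ is a disc. Every disc lies in a copy of $T$, so $\Lambda_T\le\Lambda_D$. The *analytic systole* $\Lambda(S)$ is the infimum of $\Lambda_T$ over all discs, annuli and Möbius bands.

We call $T$ *filled* if no component of $\overline{S\setminus T}$ is a disc. It is enough to study filled subsurfaces; see Remark 1 below.

A *graph* is a nonempty finite union $\Gamma\supset\partial S$ of embedded $C^1$ arcs meeting only at their endpoints. Points of degree two are not counted as vertices, so a component may be a circle. A graph is *reduced* if $S\setminus\Gamma$ is connected and no vertex has degree one. In that case $T_\Gamma$ denotes the complement of an open regular neighborhood of $\Gamma$. This subsurface is filled, because every component of $\Gamma$ contains a cycle.

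An open set $U$ is *admissible* for $T$ if each compact subset of $U$ lies in the interior of a copy of $T$. Clearly $\lambda_0(U)\ge\Lambda_T$ for such a set. A graph $\Gamma$ is *optimal* for $T$ if $S\setminus\Gamma$ is admissible and
$$\lambda_0(S\setminus\Gamma)=\Lambda_T .$$
We say that $\Lambda_T$ is *attained in the class of $T$* if, for some optimal graph, $T_\Gamma$ is a copy of $T$.

Our purpose is to determine the optimal graphs. We prove that they exist for every filled $T$, that they are reduced, and that their edges meet at equal angles (Theorem 4). For a fixed metric they fall into finitely many isotopy classes, even when $T$ varies (Theorem 5). Conversely, every reduced graph is isotopic to the unique optimal graph for a suitable metric (Theorem 7). Finally, the analytic systole is a minimum (Theorem 8).

The analytic systole was introduced by Ballmann, Matthiesen and Mondal. Extending a theorem of Otal and Rosas [1], they showed that a surface with $\chi(S)<0$ has at most $-\chi(S)$ eigenvalues in $[0,\Lambda(S)]$; see [2], [3]. The constants (1) appear in the first of the questions in [4], under the heading "optimal design". There it is suggested that $\Lambda_T$ is achieved by a graph whose complement is diffeomorphic to the interior of $T$, and it is asked: "What are the optimal graphs?" To our knowledge this has remained open. The suggestion is correct for the disc and for the analytic systole. However, Theorem 6 shows that it fails for all but finitely many classes of filled subsurfaces, because handles of $T$ collapse in the limit.

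Arcs meeting at equal angles are familiar from other problems. They occur in the spectral minimal partitions of Helffer, Hoffmann-Ostenhof and Terracini [5] and in the segregated configurations of Tavares and Terracini [6]. The closest regularity theorem is that of Novack, Restrepo and Skorobogatova [7], for Euclidean problems with a homotopic spanning condition. Berkolaiko, Canzani, Cox and Marzuola [8] give a sufficient condition for a partition to be minimal under a constraint in $\mathbb Z_2$-homology. These papers do not treat the isotopy constraint in (1). We give a direct proof of regularity, which covers $\partial S$ and provides the uniform control needed for Theorem 5.

Several of our tools are classical. Compactness for planar domains with a bounded number of complementary components is due to Šverák [9]. Kamvissis and Rakhmanov [10], for Green's energy, control extremal continua by a harmonic measure estimate and then vary the independent variable to obtain a quadratic differential. This gives the *S-property*, that is, the equality of the two normal derivatives along the continuum. We use the same two steps. The cylinder construction of section 6 is that of Strebel [11], and the change of sign in that section is related to the test functions of [8].

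The argument has the following parts.

(i) An equicontinuity estimate, which gives a minimizer (section 2).

(ii) Inner variations of the minimizer divided by a local positive solution, which give a quadratic differential that is holomorphic up to a nonvanishing factor (section 3).

(iii) The description of the zero set (section 4).

(iv) Compactness of the set of all minimizers (section 5).

(v) The construction of a metric with a prescribed optimal graph (section 6).

Section 7 treats the analytic systole. Appendix A1 contains three topological lemmas, and Appendix A2 an explicit example.

REMARKS.

1. If $T$ is not filled, let $\hat T$ be its union with the complementary discs. Then $\Lambda_T=\Lambda_{\hat T}$, since the discs can be shrunk to points and points have zero capacity. Their only effect is to add isolated points to the graph. If $\hat T=S$, then $\Lambda_T=0$ and only these points remain.

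2. Isotopies of graphs are ambient topological isotopies. For subsurfaces, topological and smooth isotopy are equivalent (see [12]).

## 2. EXISTENCE OF A MINIMIZER

Fix a filled subsurface $T$. Suppose that $u\in H^1(S)\cap C(S)$ is nonnegative and $\{u>0\}$ is admissible. The functions $(u-\varepsilon)_+$ have compact support in $\{u>0\}$ and tend to $u$ in $H^1$. Hence
$$\int|\nabla u|^2\ge\Lambda_T\int u^2 .\tag{2}$$
We call $u$ a *minimizer* if $\int u^2=1$ and equality holds. A minimizer vanishes on $\partial S$ and satisfies $-\Delta u=\Lambda_Tu$ on $\{u>0\}$. Its zero set is nonempty, because $S$ is not admissible.

**THEOREM 1.** *Every filled subsurface has a minimizer.*

PROOF: Take copies $F_n$ of $T$ with $\lambda_n=\lambda_0(\operatorname{int}F_n)\to\Lambda_T$. Embed $S$ isometrically in a closed connected surface, and let $K_n$ be the complement of $\operatorname{int}F_n$ in that surface. Let $u_n$ be the positive normalized ground state of $F_n$, extended by zero.

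We have $\Delta u_n\ge-\lambda_nu_n$ in the sense of distributions. The mean value inequality therefore gives $0\le u_n\le C$ and $\Delta u_n\ge-C$.

**LEMMA 1.** *We have $u_n(x)\le C\operatorname{dist}(x,K_n)^{2/5}$, with $C$ independent of $n$.*

PROOF: We use the following form of Beurling's projection theorem [13, Chapter 3]. Suppose that $g$ is subharmonic in $|z|<R$, that $g\le M$ with $M>0$, and that $g\le0$ on a closed set meeting every circle $|z|=r<R$. Then $g(z)\le\frac4\pi M(|z|/R)^{1/2}$.

Take an isothermal coordinate centered at a point of $K_n$. By Lemma A.1, the components of $K_n$ have diameters bounded below. So $K_n$ meets all circles $|z|=r<R_0$, where $R_0$ is independent of $n$ and of the point. For a suitable constant $C_1$ and any $R\le R_0$, the theorem applies to $g=u_n+C_1(|z|^2-R^2)$. It gives
$$u_n(z)\le C(|z|/R)^{1/2}+C_1R^2 .$$
For small $|z|$, take $R=|z|^{1/5}$. This proves the lemma.

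Lemma 1 and interior gradient estimates show that the $u_n$ are equicontinuous. A subsequence converges to some $u$, uniformly and weakly in $H^1$. Thus $\int u^2=1$ and $\int|\nabla u|^2\le\Lambda_T$. A compact subset of $\{u>0\}$ lies in $\{u_n>0\}=\operatorname{int}F_n$ for large $n$. So $\{u>0\}$ is admissible, and $u$ is a minimizer by (2). ∎

## 3. INNER VARIATIONS

Near an interior point of $S$, write the metric as $\rho|dz|^2$ on a coordinate disc $B$. Near a boundary point, take an isothermal half-disc with $\partial S$ on the real axis, and extend $\rho$ and $u$ evenly to the full disc $B$. In both cases $\rho$ is positive and Lipschitz.

We use only discs so small that their first Dirichlet eigenvalue exceeds $\Lambda_D$. In such a disc, $\Delta$ and $\nabla$ are Euclidean and $\partial=\partial/\partial z$. For $0\le\lambda\le\Lambda_D$, let $h$ solve
$$\Delta h+\lambda\rho h=0\ \text{ in }B,\qquad h=1\ \text{ on }\partial B .$$
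Then $h\ge1$, and $h$ depends continuously on $\lambda$ in $C^2_{loc}(B)$. In the boundary case $h$ is even. Put
$$w=u/h,\qquad\psi=h^2(\partial w)^2\in L^1_{loc}(B).\tag{3}$$

**THEOREM 2.** *If $u$ is a minimizer and $\lambda=\Lambda_T$, then in the sense of distributions*
$$\bar\partial\psi=-2\,\frac{\partial h}{h}\,|\psi| .\tag{4}$$

PROOF: Consider first an interior disc. For $X\in C_c^\infty(B,\mathbb C)$ and small real $t$, let $\Phi_t(z)=z+tX(z)$ and $w_t=w\circ\Phi_t^{-1}$. Put $u_t=hw_t$ in $B$ and $u_t=u$ elsewhere. The set $\{u_t>0\}=\Phi_t(\{u>0\})$ is admissible. By (2), the quantity $\int_S(|\nabla u_t|^2-\lambda u_t^2)$ has a minimum at $t=0$.

In $B$ we have
$$|\nabla(hw_t)|^2-\lambda\rho h^2w_t^2=h^2|\nabla w_t|^2+\operatorname{div}(w_t^2\,h\nabla h).$$
Since $w_t-w$ has compact support, the divergence does not contribute to the variation. So $\int h^2|\nabla w_t|^2$ is stationary at $t=0$. Changing variables and differentiating, we find
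$$0=\int (X\cdot\nabla h^2)|\nabla w|^2+h^2\big(|\nabla w|^2\operatorname{div}X-2\langle\nabla w,DX\,\nabla w\rangle\big).$$
In complex notation, this is
$$\operatorname{Re}\int\big(X\,\partial(h^2)\,|\partial w|^2-\psi\,\bar\partial X\big)=0.\tag{5}$$
Using both $X$ and $iX$ gives (4).

Now consider a boundary disc. If $X(\bar z)=\overline{X(z)}$, then $\Phi_t$ preserves the half-disc, and the same argument gives (5). If $X(\bar z)=-\overline{X(z)}$, the real part of the integrand in (5) is odd, so (5) holds again. Every $X$ is a sum of fields of these two kinds. ∎

We shall also need limits of minimizers belonging to different subsurfaces. Call a nonnegative function $u\in H^1(S)\cap C(S)$ *critical*, with parameter $\lambda\in[0,\Lambda_D]$, if:

- $\int u^2=1$, and the zero set of $u$ is nonempty and contains $\partial S$;
- $-\Delta u=\lambda u$ on $\{u>0\}$;
- (4) holds in every disc as above.

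Testing the equation with $(u-\varepsilon)_+$ shows that $\int|\nabla u|^2=\lambda$.

**PROPOSITION 1.** *Let $u$ be critical. On each disc $B'\Subset B$ we have $\psi=e^sf$, with $s$ Hölder continuous and $f$ holomorphic. The local Hölder norms of $\psi$ and the Lipschitz constant of $u$ are bounded independently of $u$. The set $Z=\{u=0\}$ has empty interior, and near each point of $Z$ the zeros of $\psi$ are isolated.*

PROOF: This is the similarity principle of Bers and Vekua [14]. We check that it applies to an integrable $\psi$.

By (4), $\bar\partial\psi=A\psi$ with $A$ uniformly bounded on $B'$. Let $s$ be the Cauchy transform of $A1_{B'}$, so that $\bar\partial s=A$ on $B'$. It is uniformly bounded in $W^{1,p}(B')$ for each finite $p$. Since $\psi$ and $\bar\partial\psi$ are integrable, $\psi\in L^{3/2}_{loc}$. Approximating $s$ by smooth functions, uniformly and in $W^{1,3}$, we obtain $\bar\partial(e^{-s}\psi)=0$.

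Thus $f=e^{-s}\psi$ is holomorphic, with uniformly bounded $L^1$ norm. This gives the bounds for $\psi$. Since $|\nabla w|=2|\psi|^{1/2}/h$ almost everywhere, it also gives the bound for $u$.

If $f\equiv0$ on a disc meeting $Z$, then $w$ is constant on that disc, so $u$ vanishes on it. It follows that the interior of $Z$ is closed. As $S$ is connected and $u\not\equiv0$, this interior is empty. Hence $f\not\equiv0$ on every disc meeting $Z$. ∎

## 4. THE ZERO SET AND THE S-PROPERTY

**THEOREM 3.** *The zero set of a critical function $u$ is a graph whose vertices have degree at least three. Its edges are smooth, and are $C^1$ up to their endpoints. At a vertex of degree $d$, consecutive edges make the angle $2\pi/d$ if the vertex is interior, and $\pi/(d-1)$ if it lies on $\partial S$. Along each interior edge,*
$$\frac{\partial u}{\partial n_+}=\frac{\partial u}{\partial n_-}>0,\tag{6}$$
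*where $n_\pm$ are the two unit normals.*

PROOF: Take a disc centered at a point $x\in Z$. There are two cases.

(i) *Suppose that $\psi(x)\ne0$.* Choose a continuous square root near $x$, and regard
$$V=2\,\overline{\sqrt\psi}\,/h$$
as a vector field. By (3), $\nabla w=\pm V$ almost everywhere. On $\{w>0\}$ this holds at every point, with a locally constant sign. Since $\nabla w=0$ almost everywhere on $Z$, the set $Z$ has measure zero near $x$.

Rotate the coordinates $(\xi,\eta)$ so that $V(x)$ points upward. Take a closed rectangle centered at $x$ on which the vertical component of $V$ is at least $c>0$.

On a vertical segment, $w$ is monotone on each interval of positivity, with slope at least $c$ in absolute value. Such an interval cannot have both ends in $Z$. So $Z$ meets each vertical segment in a connected set, and by Fubini's theorem it meets almost every one in at most one point. On these segments,
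$$w(\xi,\eta)+w(\xi,\eta')\ge c|\eta-\eta'| .$$
By continuity, this inequality holds for every $\xi$. Thus each vertical segment contains at most one zero.

On the segment through $x$, the function $w$ is therefore positive at both ends, with $\nabla w=V$ at the top and $\nabla w=-V$ at the bottom. Narrow the rectangle so that the same holds along the whole top and bottom sides. The sign must then change on each vertical segment, so each contains exactly one zero. Being closed, $Z$ is the graph of a continuous function of $\xi$.

Let $\tilde w=w$ above $Z$ and $\tilde w=-w$ below it. This function is Lipschitz, with gradient $V$ almost everywhere. Hence it is $C^1$, and $Z$ is a $C^1$ curve.

The $C^1$ function $\tilde u=h\tilde w$ satisfies
$$\Delta\tilde u+\lambda\rho\tilde u=0\tag{7}$$
off this curve, and therefore weakly across it. If $x$ is interior, $\tilde u$ is smooth and has nonzero gradient on $Z$. This proves that $Z$ is smooth and satisfies (6). If $x\in\partial S$, the curve is $\partial S$ itself.

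(ii) *Suppose that $\psi(x)=0$.* By Proposition 1, all other points of $Z$ near $x$ fall under case (i). So in a punctured disc, $u$ is locally the absolute value of a solution $\tilde u$ of (7), unique up to sign. Consequently $U(\zeta)=\tilde u(\zeta^2)$ has a single-valued branch, and
$$U(-\zeta)=\pm U(\zeta),\qquad\Delta U+4\lambda|\zeta|^2\rho(\zeta^2)U=0 .$$
Since $U$ is bounded, the singularity at $0$ is removable.

The theorem of Hartman and Wintner [15] states that a nontrivial solution of such an equation which vanishes at $0$ satisfies
$$U=\operatorname{Re}(a\zeta^k)+o(|\zeta|^k),\qquad2\partial U=ka\zeta^{k-1}+o(|\zeta|^{k-1}),$$
for some $a\ne0$ and $k\ge1$. Its zero set near $0$ then consists of $2k$ arcs of class $C^1$, issuing from $0$ at equal angles.

Since $w(x)=\psi(x)=0$, the gradient of $u$ tends to zero at $x$. This forces $k\ge3$. Under $z=\zeta^2$, the $2k$ arcs project to $k$ arcs making angles $2\pi/k$. If $x\in\partial S$, the picture is symmetric and contains the real axis. Then $k$ is even, and $d=k/2+1\ge3$ of the arcs lie in $S$.

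The points of case (ii) are isolated in the compact set $Z$, so there are finitely many. ∎

**THEOREM 4.** *Let $T$ be filled. The optimal graphs for $T$ are exactly the zero sets of the minimizers. In particular, they exist and have the properties in Theorem 3. Every optimal graph $\Gamma$ is reduced, $T_\Gamma$ lies in the interior of a copy of $T$, and*
$$\Lambda_{T_\Gamma}=\Lambda_T,\qquad\sum_{\text{vertices}}(d-2)=2\big(\chi(T_\Gamma)-\chi(S)\big).\tag{8}$$

PROOF: Let $u$ be a minimizer, with zero set $\Gamma$. By Theorems 2 and 3, $\Gamma$ is a graph without vertices of degree one. It is optimal, because $\lambda_0(S\setminus\Gamma)\le\int|\nabla u|^2=\Lambda_T$.

The restriction of $u$ to a component of $\{u>0\}$, extended by zero and normalized, is again a minimizer. By Proposition 1 that component is dense. So it is the only component, and $\Gamma$ is reduced.

Conversely, let $\Gamma$ be optimal. Choose a component of $S\setminus\Gamma$ with the least eigenvalue. Its ground state, extended by zero, is continuous, since $\Gamma$ has no point components. It is thus a minimizer. The chosen component is again dense, so the zero set of this minimizer is $\Gamma$.

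The compact set $T_\Gamma\subset S\setminus\Gamma$ lies in the interior of a copy of $T$, and $S\setminus\Gamma$ is admissible for $T_\Gamma$. Hence
$$\Lambda_T\le\Lambda_{T_\Gamma}\le\lambda_0(S\setminus\Gamma)=\Lambda_T .$$
Finally, $\chi(S)=\chi(T_\Gamma)+\chi(\Gamma)$ and $-2\chi(\Gamma)=\sum(d-2)$. ∎

## 5. FINITENESS OF THE SET OF OPTIMAL GRAPHS

**THEOREM 5.** *For a given metric on $S$, the optimal graphs of all filled subsurfaces fall into finitely many isotopy classes.*

PROOF: Suppose that $u_n$ are minimizers, with parameters $\lambda_n\le\Lambda_D$, whose zero sets $\Gamma_n$ are pairwise non-isotopic. By Proposition 1 we may assume that $\lambda_n\to\lambda$ and that $u_n\to u$, uniformly and weakly in $H^1$.

The limit has a zero, vanishes on $\partial S$, and solves $-\Delta u=\lambda u$ on $\{u>0\}$. The convergence is locally $C^1$ on that set. Testing the equation with $(u-\varepsilon)_+$ gives
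$$\int|\nabla u|^2=\lambda=\lim\int|\nabla u_n|^2,$$
so the convergence is strong in $H^1$. In each disc, therefore, $\psi_n\to\psi$ in $L^1_{loc}$, and (4) passes to the limit. Thus $u$ is critical, and its zero set $\Gamma$ is a graph as in Theorem 3. The uniform Hölder bounds show that $\psi_n\to\psi$ locally uniformly.

Around each vertex of $\Gamma$, choose a small closed disc $B_i$, or a half-disc if the vertex is on $\partial S$. We arrange that $\Gamma\cap B_i$ is a star, transverse to the bounding circle.

Cover the part of $\Gamma$ outside the interiors of the $B_i$ by the interiors of finitely many rectangles, as in case (i) of Theorem 3. On each rectangle, suitable branches satisfy $V_n\to V$ uniformly. The conditions on the top and bottom sides persist for large $n$. So the argument of case (i) applies to $w_n$ on the same rectangle. It shows that $\Gamma_n$ is a single arc there, and that $\tilde w_n\to\tilde w$ in $C^1$. Outside the rectangles and the $B_i$, we have $u_n>0$ for large $n$.

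After a small isotopy, we may therefore assume that $\Gamma_n$ coincides with $\Gamma$ outside the interiors of the $B_i$.

Let $d_i$ be the degree of the vertex in $B_i$. The graph $\Gamma_n\cap B_i$ has $d_i$ prescribed ends on the bounding circle, and no other ends. It has no cycle, since a cycle would disconnect $S\setminus\Gamma_n$. It is thus a forest with at most $d_i-2$ branch points. There are finitely many such forests, up to isotopy fixing the bounding circle. So two of the $\Gamma_n$ are isotopic, a contradiction. ∎

**THEOREM 6.** *Suppose that $S$ is not a sphere. There are filled subsurfaces $T_1,\dots,T_m$, one of them a disc, such that the following hold for every filled $T$.*

*(a) $\Lambda_T$ is attained in the class of $T$ if and only if $T$ is a copy of some $T_j$. Otherwise, no optimal graph for $T$ has complement diffeomorphic to $\operatorname{int}T$.*

*(b) We have*
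$$\Lambda_T=\min\{\Lambda_{T_j}:T_j\text{ lies in the interior of a copy of }T\}.$$
*In particular, $\Lambda_T$ takes finitely many values.*

*(c) If $T$ is an annulus and is not a copy of any $T_j$, then $\Lambda_T=\Lambda_D$. Every optimal graph for such a $T$ has a disc as its complement.*

PROOF: Let the $T_j$ represent the isotopy classes of the subsurfaces $T_\Gamma$, where $\Gamma$ runs through all optimal graphs. There are finitely many by Theorem 5. By (8), a graph $\Gamma$ which is optimal for $T$ is also optimal for $T_\Gamma$. This gives (b) and the first assertion of (a).

By Lemma A.2, $\chi(T_\Gamma)\ge\chi(T)$, and $T_\Gamma$ is a copy of $T$ as soon as it is diffeomorphic to $T$. This completes (a).

If $T$ is a disc, then $\chi(T_\Gamma)\ge1$, so $T_\Gamma$ is a disc. If $T$ is an annulus, then $T_\Gamma$ is a disc or an annulus, and in the second case it is a copy of $T$. Together with (8), this proves (c). ∎

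REMARK. A closed orientable surface of positive genus contains infinitely many isotopy classes of annuli. So the expectation in [4] fails on it for every metric.

## 6. REALIZATION OF A GIVEN GRAPH

Theorem 4 says that optimal graphs are reduced. We now show that there is no other topological restriction. In particular, vertices of any degree occur.

**THEOREM 7.** *Let $\Gamma$ be a reduced graph in $S$, and let $T=T_\Gamma$. There is a smooth metric on $S$ for which $T$ has exactly one optimal graph, and this graph is isotopic to $\Gamma$.*

PROOF: We construct the metric on a model of the pair $(S,\Gamma)$. A homeomorphism of surfaces is isotopic to a diffeomorphism, so the result can then be transferred to $S$. The construction depends on a large number $H$. The positive constants $c,C$ are independent of $H$.

(i) *The conformal structure.* Give length one to each edge and each circle of $\Gamma$. The $i$th boundary circle of $T$ runs along a closed edge path, of length $n_i$ say. Fix a metric on $T$ which is a flat product near $\partial T$, with these boundary lengths.

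Take flat cylinders $(\mathbb R/n_i\mathbb Z)\times[0,H]$. Glue their tops to $\partial T$, and their bottoms to $\Gamma$ along the edge paths. This gives the model. Let $dA_0$ be its area element, let $y$ be the height on the cylinders, and put $\Omega=S\setminus\Gamma$.

The model has cone points at the vertices. Near a vertex of degree $d$ there is a conformal coordinate $z$ in which
$$y=|\operatorname{Im}z^{k/2}| .$$
Here $k=d$ for an interior vertex. For a boundary vertex, $k=2(d-1)$ and $z$ ranges over a half-disc. In both cases $k\ge3$. These coordinates define the smooth structure at the vertices.

Until the new metric is defined, $\Delta f$ denotes the conformally invariant density $(f_{\xi\xi}+f_{\eta\eta})\,d\xi\,d\eta$.

(ii) *A function near the graph.* We claim that there is a smooth function $q$ on the union of the cylinders, equal to $y^2$ outside fixed small neighborhoods of the vertices, such that
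$$\Delta(yq)/y\ \text{ extends across }\Gamma\text{ as a smooth positive density.}\tag{9}$$

Away from the vertices, the expression is $6|\nabla y|^2$, as required. Near a vertex, take a smooth cutoff $0\le\theta\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Fix a small $r_0$. For $r<r_0/2$, put
$$q=m_1y^2+m_2,\qquad m_1=1-\theta(|z|/r),\qquad m_2=\delta|z|^2\theta(|z|/r_0).$$
Off $\Gamma$, the function $y$ is harmonic and homogeneous of degree $k/2$. With primes denoting radial derivatives, it follows that
$$\frac{\Delta(yq)}{y}=6m_1|\nabla y|^2+y^2\Big(m_1''+\frac{3k+1}{|z|}m_1'\Big)+\Big(m_2''+\frac{k+1}{|z|}m_2'\Big).$$
All three terms are smooth.

The first term is nonnegative, and is bounded below on $r_0/2\le|z|\le r_0$. The third equals $(2k+4)\delta$ for $|z|\le r_0/2$, and is $O(\delta)$ elsewhere. The second is $O(r^{k-2})$. Choosing first $\delta$ and then $r$ small proves (9). These choices do not depend on $H$.

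(iii) *The metric.* The surface $P=T\cup\{H-4\le y\le H\}$ is independent of $H$, up to isometry. Fix a smooth function $p$ on $P$ with $\Delta p<0$ and $|p|<\frac14$. Set
$$u_1=y(1-H^{-5}q),\qquad u_2=H-2+p .$$
Let $m$ be a smooth even convex function with $m(t)=|t|/2$ for $|t|\ge\frac12$. Define $u=u_1$ for $y\le H-4$, $u=u_2$ on $T$, and
$$u=\tfrac12(u_1+u_2)-m(u_1-u_2)\qquad\text{for }H-4\le y\le H .$$
For large $H$, the last expression equals $u_1$ when $y\le H-3$, and $u_2$ when $y\ge H-1$. So $u$ is smooth and positive on $\Omega$. Since $|m'|\le\frac12$ and $m''\ge0$, we have $\Delta u<0$ on $\Omega$.

By (9), the density
$$dA=-H\,\Delta u/u$$
is smooth and positive on all of $S$. We give $S$ the conformal metric with this area element. Then $u$ is a Lipschitz Dirichlet eigenfunction of $\Omega$, with eigenvalue $\lambda=1/H$, and it satisfies (6). In particular, $\Lambda_T\le1/H$.

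On $P$ we have $dA\le C\,dA_0$. Off $P$ we have $dA\le CH^{-4}dA_0$, except near the vertices, where $dA\le CH^{-4}|dz|^2$. The total area is therefore bounded.

(iv) *A uniform Poincaré inequality.* Let $f$ be Lipschitz on the surface obtained by cutting $S$ along $\Gamma$. Let $\bar f$ be its mean over $P$ with respect to $dA_0$. We claim that
$$\int_P(f-\bar f)^2dA_0+\int_\Omega(f-\bar f)^2dA\le C\int_\Omega|\nabla f|^2 .\tag{10}$$

On $P$, this is the usual Poincaré inequality. Integrating along the vertical lines of the cylinders then gives
$$\int_\Omega(f-\bar f)^2dA_0\le CH^2\int_\Omega|\nabla f|^2 .$$
On each of the fixed sectors at a vertex, the Poincaré inequality gives
$$\int g^2|dz|^2\le C\int|\nabla g|^2+C\int g^2dA_0 .$$
Applying this to $g=f-\bar f$, and using the bounds for $dA$, proves (10).

(v) *Every minimizer is positive on $T$.* Let $v$ be a minimizer for $T$, with zero set $\Gamma'$. We have $\int|\nabla v|^2\le1/H$ and $\int v^2dA=1$. Since the total area is bounded, (10) gives $\bar v\ge c$ for large $H$.

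Suppose that $x\in\Gamma'\cap T$. Take a coordinate disc $B\subset P$ of fixed radius, centered at $x$. As $\Gamma'$ is reduced, none of its components lies in a disc. So $\Gamma'$ meets every circle in $B$ centered at $x$. The one-dimensional Poincaré inequality on these circles gives $\int_Bv^2dA_0\le C/H$. For large $H$, this contradicts (10) and $\bar v\ge c$. Hence $T\cap\Gamma'=\emptyset$.

(vi) *Comparison of $v$ with $u$.* Let $W$ be the component of $S\setminus(\Gamma\cup\Gamma')$ containing $T$. Put
$$f=v\ \text{ on }W,\qquad f=-v\ \text{ on }\Omega\setminus W .$$
Since $v$ vanishes on $\partial W\cap\Omega$, the function $f$ is Lipschitz on the cut surface, and $|\nabla f|=|\nabla v|$ almost everywhere. Also $f=v$ on $T$, so (10) gives $\bar f-\bar v=O(H^{-1/2})$. Thus $\bar f>0$ for large $H$.

Let $f_\pm$ be the two boundary values of $f$ on an interior edge of $\Gamma$. They vanish at points of $\Gamma'$. At any other point, Lemma A.3 shows that $W$ does not lie on both sides of the edge. Hence $f_++f_-\le0$. On $\partial S$ we have $f=0$.

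Define
$$Q(f,g)=\int_\Omega\langle\nabla f,\nabla g\rangle-\lambda\int_\Omega fg\,dA .$$
Then $Q(u,u)=0$ and $Q(f,f)=\Lambda_T-\lambda\le0$. By Green's formula and the S-property of $u$,
$$Q(f,u)=-\int_{\Gamma\setminus\partial S}(f_++f_-)\frac{\partial u}{\partial n_+}\,ds\ge0 .$$

Let $a=\bar f/\bar u>0$ and $g=f-au$, so that $\bar g=0$. By (10),
$$\Big(1-\frac CH\Big)\int_\Omega|\nabla g|^2\le Q(g,g)=Q(f,f)-2aQ(f,u)\le0 .$$
For $H>C$, this forces $g=0$. So $v=|f|=au$, and $\Gamma'=\Gamma$. By Theorem 4, $\Gamma$ is the unique optimal graph for $T$. ∎

## 7. CONCLUSION

Theorems 4 and 7 answer the question of [4]: up to isotopy, a graph is optimal for some filled subsurface and some metric if and only if it is reduced. It remains to record what this gives for the analytic systole.

**THEOREM 8.** *Suppose that $\chi(S)\le0$. There is a reduced graph $\Gamma$, with at most $-2\chi(S)$ vertices, such that $S\setminus\Gamma$ is an open annulus or an open Möbius band and*
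$$\Lambda(S)=\lambda_0(S\setminus\Gamma)<\Lambda_D .$$
*Its edges are smooth and meet at equal angles, and the ground state of $S\setminus\Gamma$ satisfies (6).*

PROOF: We first prove the strict inequality. Let $\Gamma_0$ be optimal for the disc, with minimizer $u$. By Lemma A.2, $S\setminus\Gamma_0$ is a disc. Since $S$ is not a disc, $\Gamma_0$ has an interior edge or circle.

Delete from it a short open arc, and let $U$ be the complement of the remaining graph. Then $U$ is an open annulus or Möbius band, so
$$\Lambda(S)\le\lambda_0(U)\le\Lambda_D .$$
If the last inequality were an equality, $u$ would be a ground state of the connected set $U$. It would then be positive on the deleted arc, which is false. So $\Lambda(S)<\Lambda_D$.

Since $\chi(S)\le0$, filling a disc, an annulus or a Möbius band gives a subsurface of one of these three types. By Theorem 6(b), the infimum defining $\Lambda(S)$ is therefore a minimum, reached at a filled $T$.

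Let $\Gamma$ be optimal for this $T$. Lemma A.2 gives $\chi(T_\Gamma)\ge0$. Also $T_\Gamma$ is not a disc, because $\Lambda_{T_\Gamma}=\Lambda(S)<\Lambda_D$. So $\chi(T_\Gamma)=0$, and the remaining assertions follow from Theorem 4. ∎

## APPENDIX A1. THREE TOPOLOGICAL LEMMAS

**LEMMA A.1.** *There is $d_0>0$ such that, for every filled $T$, each component of $\overline{S\setminus T}$ has diameter at least $d_0$.*

PROOF: This is clear for a component containing a circle of $\partial S$. Let $K$ be any other component. If $K$ has at least two boundary circles, each of them is non-separating in $S$, because $T$ is connected. If $K$ has one boundary circle, it contains a handle or a cross cap, and again contains a non-separating simple closed curve. Such a curve cannot lie in a coordinate disc or half-disc. ∎

**LEMMA A.2.** *Let $T'$ be a filled subsurface in the interior of a subsurface $T$. Then $\chi(T')\ge\chi(T)$. If equality holds, $T'$ has at least as many boundary circles as $T$. If these numbers also agree, $T$ is obtained from $T'$ by adding collars.*

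PROOF: Every component of $\overline{T\setminus T'}$ meets $T'$. None is a disc, since such a disc would be a component of $\overline{S\setminus T'}$. So each has Euler characteristic at most zero, which gives the inequality.

In the case of equality, all the components are annuli or Möbius bands. A component containing a circle of $\partial T$ is then an annulus joining it to a circle of $\partial T'$. This defines an injection from the circles of $\partial T$ to those of $\partial T'$. If it is onto, there are no other components. ∎

**LEMMA A.3.** *Let $\Gamma$ and $\Gamma'$ be reduced graphs, and let $T=T_\Gamma$. Suppose that $S\setminus\Gamma'$ contains $T$ and is admissible for $T$. Let $W$ be the component of $S\setminus(\Gamma\cup\Gamma')$ containing $T$. Then $W$ does not lie on both sides of $\Gamma$ at any non-vertex point of $\Gamma\setminus\Gamma'$.*

PROOF: Choose $T'=T_{\Gamma'}$ so that it contains $T$ in its interior. It also lies in the interior of a copy of $T$. Applying Lemma A.2 to both inclusions shows that $T'$ is $T$ with collars added. So $(S\setminus\Gamma')\setminus\operatorname{int}T$ is a disjoint union of half-open collars of the circles of $\partial T$.

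Let $N=\overline{S\setminus T}$. If the assertion fails, there is a path $\gamma$ in $N\setminus\Gamma'$, with ends on $\partial T$, which meets $\Gamma$ exactly once and crosses it there. This path lies in one of the collars. It is therefore homotopic in $N$, with fixed ends, to a path in $\partial T$.

Enlarge the component of $N$ containing $\gamma$ by an open outer collar, and pass to its universal cover, which is a plane. The preimage of $\Gamma$ is a tree without vertices of degree one. Hence the edge crossed by a lift of $\gamma$ lies on a properly embedded line in this tree.

The lift crosses that line exactly once, so its ends lie on opposite sides of it. But the homotopy joins these ends by a path over $\partial T$, which misses the line. This is a contradiction. ∎

## APPENDIX A2. THE SQUARE TORUS

Let $S=\mathbb R^2/\mathbb Z^2$, with coordinates $(\xi,\eta)$. Let $T_{p,q}$ be an annulus whose core has the primitive class $\pm(p,q)$.

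**PROPOSITION A.1.** *We have $\Lambda_{T_{1,0}}=\Lambda_{T_{0,1}}=\pi^2$. For all other classes, $\Lambda_{T_{p,q}}=\Lambda_D=2\pi^2$. The infimum is attained in the class of $T_{p,q}$ exactly for $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$.*

PROOF: Consider the three nontrivial flat real line bundles on $S$. Their eigenvalues are $\pi^2(j^2+k^2)$, where $(j,k)$ runs through a fixed nonzero class modulo $2$. Their least eigenvalues are $\pi^2$, $\pi^2$ and $2\pi^2$.

If a bundle is trivial on $F$, the ground state of $F$ extends by zero to a section. So $\lambda_0(\operatorname{int}F)$ is at least the least eigenvalue of that bundle. This gives the lower bound $\pi^2$ for the classes $(1,0)$ and $(0,1)$. It gives $2\pi^2$ for $(1,\pm1)$ and for the disc. These bounds are reached by complements of closed geodesics and by the open unit square.

Suppose now that $\Lambda_T$ is attained in the class of an annulus $T$. By (8), the corresponding graph $\Gamma$ has no vertices, so it is a circle parallel to $T$. By the proof of Theorem 3, the minimizer is the absolute value of an eigensection of one of the three bundles. Its eigenvalue is at most $\Lambda_D=2\pi^2$.

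If the eigenvalue is $\pi^2$, then $\Gamma$ is horizontal or vertical. Otherwise the section is
$$a\cos(\pi(\xi+\eta)+\alpha)+b\cos(\pi(\xi-\eta)+\beta).$$
For $|a|=|b|$, its zero set has a crossing, which is excluded. For $|a|\ne|b|$, its zero set misses a closed geodesic of class $(1,1)$ or $(1,-1)$, and so $\Gamma$ has that class.

All other classes fall under Theorem 6(c). ∎
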